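\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\su}{\mathfrak{su}(2)}

\title[HSI: Dehn surgery and a quaternionic pair of pants]{Symplectic Instanton Homology: Dehn surgery and a quaternionic pair of pants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cazassus's surgery exact sequence for twisted symplectic instanton homology, with integer coefficients. The three Lagrangians of a surgery triad are the ends of an explicit Lagrangian cobordism, the line $z+w=1$ over the quaternions, and the sequence comes from a subcomplex of a single Floer complex.
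\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Floer's exact triangle \cite{Floer,BD} relates the instanton homology groups of three Dehn fillings of a 3-manifold, one of which carries a nontrivial bundle. The Atiyah--Floer conjecture \cite{Atiyah} predicts that such groups can be computed by Lagrangian Floer theory in a moduli space of flat connections on a Heegaard surface. The triangle should therefore have a purely symplectic counterpart.

Manolescu and Woodward \cite{MW} constructed a symplectic invariant of this kind for all closed oriented 3-manifolds, using the extended moduli space of Huebschmann and Jeffrey \cite{Huebschmann,Jeffrey}. Cazassus \cite{Caz} generalized it to groups $HSI(Y,c)$ depending on a class $c\in H_1(Y;\zz_2)$, and proved the triangle for them. Horton \cite{Horton} obtained an analogous result for a variant built from traceless character varieties.

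The proof in \cite{Caz} has two parts. The first carries Seidel's exact sequence \cite{Seidel} over to the semipositive setting of \cite{MW}, following Wehrheim and Woodward \cite{WW}. It requires quilted Lefschetz fibrations, a null-homotopy, counts of low energy sections and Novikov coefficients. The second compares a Dehn twist of the punctured torus with a generalized Dehn twist of its moduli space.

Here we give a proof that needs neither part. The only curves counted are those defining Floer homology and its continuation maps, and none of these counts has to be computed.

\subsection{Statement of the main result}

\begin{defi}\label{def:triad}
Let $Y$ be a compact connected oriented 3-manifold bounded by a torus, and let $\alpha,\beta,\gamma$ be oriented simple closed curves on $\partial Y$ with $\alpha\cdot\beta=\beta\cdot\gamma=\gamma\cdot\alpha=-1$. Write $Y_\delta$ for the Dehn filling of $Y$ in which $\delta$ bounds a disc. The triple $(Y_\alpha,Y_\beta,Y_\gamma)$ is a \emph{surgery triad}.
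\end{defi}

\begin{theo}[Surgery exact sequence, {\cite[Theorem 1.3]{Caz}}]\label{th:main}
Given a surgery triad and a class $c\in H_1(Y;\zz_2)$, write $c_\delta$ for the image of $c$ in $H_1(Y_\delta;\zz_2)$, and $k_\alpha\in H_1(Y_\alpha;\zz_2)$ for the class of the core of the filling torus. Then there is a long exact sequence of abelian groups
\[
\cdots\to HSI(Y_\alpha,c_\alpha+k_\alpha)\to HSI(Y_\beta,c_\beta)\to HSI(Y_\gamma,c_\gamma)\to\cdots .
\]
\end{theo}

\begin{remark}
From \cite{Caz} we take only the definition of $HSI(Y,c)$ by a Heegaard splitting, together with the fact, presupposed by the statement, that it is an invariant. The latter serves only to give names to three Floer groups in section~\ref{sec:proof}. We do not compare our maps with the cobordism maps of \cite{Caz2}.
\end{remark}

\subsection{Organisation of the paper}

Section~\ref{sec:hsi} recalls the definitions. In section~\ref{sec:cob} we derive an exact sequence from a Lagrangian cobordism, in section~\ref{sec:pants} we write down the cobordism, and in section~\ref{sec:proof} we deduce Theorem~\ref{th:main}.

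\subsection{Sketch of the proof, and earlier work}

The moduli space of a punctured torus is an open set of pairs $(A,B)$ of unit quaternions. The three fillings give the Lagrangian spheres $\{AB=-1\}$, $\{B=1\}$ and $\{A=1\}$. Map the line $\{z+w=1\}\subset(\hh\setminus 0)^2$ to $\cc\times SU(2)^2$ by
\[
(z,w)\mapsto\Big(\log|z|+i\log|w|,\ \frac{z}{|z|},\ \frac{\bar w}{|w|}\Big).
\]
The image is Lagrangian. Its three ends $z\to\infty$, $z\to0$ and $w\to0$ are asymptotic to the three spheres, each multiplied by a ray of $\cc$. A curve in $\cc$ crossing the first ray can be moved so as to cross the other two instead, and this gives the exact sequence.

That last step is the argument of Biran and Cornea \cite[Theorem 2.2.1]{BC}. Their theorem is stated for monotone manifolds and in characteristic two, so we prove the version we need. Mak and Wu \cite{MakWu} used Lagrangian cobordisms to reprove Seidel's sequence, and Bhat \cite[Section 1.1]{Bhat} explains Floer's triangle heuristically as a Lagrangian surgery in the pillowcase. The identity that makes our line Lagrangian is the fact, explained by Passare \cite{Passare}, that the natural map between the amoeba and the coamoeba of a complex line preserves area. Related Lagrangian pairs of pants occur in tropical geometry \cite{Matessi}. What appears to be new is the quaternionic cobordism itself. It exhibits all three fillings at once, so there is no Dehn twist or Lagrangian surgery to identify.

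\section{Twisted symplectic instanton homology}\label{sec:hsi}

\subsection{The extended moduli space}

We view $SU(2)$ as the unit quaternions and $\su$ as the imaginary ones. The scalar product is $\langle a,b\rangle=-\mathrm{Tr}(ab)$, so that $\langle\xi,\xi\rangle=2$ for $\xi$ in the sphere $S^2$ of imaginary unit quaternions.

Let $\Sigma$ be a closed oriented surface of genus $g\geq1$ and $\Sigma'$ the complement of a disc. Write $\Sigma'$ as a boundary connected sum of $g$ punctured tori. Let $a_i,b_i$ be standard generators of $\pi_1(\Sigma')$ carried by the $i$-th torus, with $a_i\cdot b_i=1$.

Consider the flat $SU(2)$-connections on $\Sigma'$ which, near $\partial\Sigma'=\rr/\zz$, have the form $\theta\,ds$ with $\langle\theta,\theta\rangle<2\pi^2$. Let $\N$ be their quotient by the gauge transformations that are trivial near the boundary. The holonomies $A_i,B_i$ along $a_i,b_i$ give an identification
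\[
\N=\Big\{(A_1,B_1,\dots,A_g,B_g)\in SU(2)^{2g}\ :\ \prod_i[A_i,B_i]\neq-1\Big\},
\]
and $\N$ carries the symplectic form \cite{Huebschmann,Jeffrey}
\begin{equation}\label{eq:form}
(\eta,\eta')\mapsto\int_{\Sigma'}\langle\eta\wedge\eta'\rangle .
\end{equation}

\subsection{Floer homology relative to a hypersurface}\label{sec:MW}

Manolescu and Woodward compactify $\N$ to a closed symplectic manifold $(M,\omega)$ by adding a symplectic hypersurface $R$. They equip $M$ with a closed 2-form $\tilde\omega$ and an almost complex structure $\tilde J$ with the following properties \cite[Assumption 2.5 and Section 4]{MW}.
\begin{itemize}
\item[$(a)$] $[\tilde\omega]$ is a positive multiple of $c_1(TM)$. On $\N$, the forms $\omega$ and $\tilde\omega$ are cohomologous, and $c_1$ is divisible by $4$ on spheres.
\item[$(b)$] Both forms equal \eqref{eq:form} on an open neighborhood $\W$ of the set $\{\prod_i[A_i,B_i]=1\}$, whose closure misses $R$.
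\item[$(c)$] $\tilde J$ is compatible with $\omega$ on $M$ and with $\tilde\omega$ on $\N$, and it preserves $TR$. A nonconstant $\tilde J$-holomorphic sphere with $c_1=0$ lies in $R$ and has intersection number at most $-2$ with $R$.
\end{itemize}

Call a Lagrangian \emph{admissible} if it is closed, simply connected, spin and contained in $\W$. Let $L_0,L_1$ be admissible and transverse, and let $J=(J_t)_{t\in[0,1]}$ be a path of $\omega$-compatible almost complex structures equal to $\tilde J$ outside $\W$. A \emph{strip from $x_+$ to $x_-$} is a map $u\colon\rr\times[0,1]\to M$ with
\[
\partial_su+J_t\partial_tu=0,\qquad u(s,j)\in L_j,\qquad\lim_{s\to\pm\infty}u(s,t)=x_\pm\in L_0\cap L_1 .
\]
The path $J$ is \emph{regular} if all strips are cut out transversely and those of index at most $2$ are transverse to $R$. This holds for generic $J$ \cite[Lemma 2.3, Corollary 2.4]{MW}.

The complex $CF(L_0,L_1)$ is freely generated over $\zz$ by $L_0\cap L_1$. The coefficient of $x_-$ in $\partial x_+$ is the signed count of index one strips from $x_+$ to $x_-$ that avoid $R$, modulo translation. The signs come from the unique spin structures. By \cite[Proposition 2.10]{MW}, the homology $HF(L_0,L_1)$ is well defined, independent of the regular $J$, and invariant under Hamiltonian isotopies within $\W$. It is relatively $\zz_8$-graded.

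\subsection{Definition of $HSI(Y,c)$}

Let $H$ be a handlebody bounded by $\Sigma$, and $C\subset H$ a knot, possibly empty. The representations of $\pi_1(H\setminus C)$ that send a meridian of $C$ to $-1$ restrict to an admissible Lagrangian $L(H,C)\cong SU(2)^g$ in $\N$. If discs $D_1,\dots,D_g$ with boundary in $\Sigma'$ cut $H$ into a ball, then
\begin{equation}\label{eq:lag}
L(H,C)=\big\{\mathrm{Hol}_{\partial D_i}=(-1)^{C\cdot D_i}\text{ for }i=1,\dots,g\big\}.
\end{equation}
For a closed manifold $Y=H_0\cup_\Sigma H_1$ and knots $C_j\subset H_j$ with $[C_0]+[C_1]=c$, one sets
\[
HSI(Y,c)=HF\big(L(H_0,C_0),L(H_1,C_1)\big).
\]
Up to isomorphism this depends only on $(Y,c)$, and it agrees with the definition by quilts \cite[Sections 1.4, 3.5 and 4.1]{Caz}.

\begin{remark}[Connected sums]
Cazassus also proves a K\"unneth formula: $HSI(Y\#Y',c+c')$ is the direct sum of the tensor product of $HSI(Y,c)$ and $HSI(Y',c')$ and of their $\mathrm{Tor}$, shifted by $-1$. We have nothing to add to his short argument, which we recall. The quilted definition assigns to $(Y,c)$ a string of Lagrangian correspondences that begins and ends at the moduli space of a disc, which is a point. The string of a connected sum is the concatenation. Its generators and trajectories are therefore pairs, and in a pair of index one, one member is constant. So its complex is the tensor product, and the algebraic K\"unneth theorem applies.
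\end{remark}

\section{Dehn surgery}

\subsection{Lagrangian cobordisms and Floer homology}\label{sec:cob}

Give $\cc$ the coordinate $\zeta=\zeta_1+i\zeta_2$ and the form $\omega_\cc=2\,d\zeta_1\wedge d\zeta_2$. Give $\cc\times M$ the form $\omega_\cc\oplus\omega$, and let $\pi\colon\cc\times M\to\cc$ be the projection. A Lagrangian in $\cc\times M$ is \emph{admissible} if it is properly embedded, simply connected, spin and contained in $\cc\times\W$.

Given an open disc $D$ centered at $0$, let $r_\alpha$, $r_\beta$, $r_\gamma$ be the parts outside $D$ of the rays from $0$ through $1+i$, $-1$ and $-i$ respectively.

\begin{theo}\label{th:cob}
Let $L_\alpha,L_\beta,L_\gamma,K\subset M$ and $V\subset\cc\times M$ be admissible Lagrangians. Suppose that, for some $D$,
\begin{equation}\label{eq:ends}
V\setminus\pi^{-1}(D)=(r_\alpha\times L_\alpha)\sqcup(r_\beta\times L_\beta)\sqcup(r_\gamma\times L_\gamma).
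\end{equation}
Then there is a long exact sequence
\[
\cdots\to HF(L_\alpha,K)\to HF(L_\beta,K)\to HF(L_\gamma,K)\to\cdots .
\]
\end{theo}

We begin by fixing some data. Perturb $K$ so that it is transverse to each $L_\delta$, and choose $J$ regular for the three pairs $(L_\delta,K)$.

The set $T=\overline D\cup r_\alpha\cup r_\beta\cup r_\gamma$ is contractible and contains $\pi(V)$. Choose two curves $\ell_+$, $\ell_-$ missing $\overline D$, as in figure~\ref{fig:plane}. The first meets $T$ only at a point $p_\alpha\in r_\alpha$, the second only at points $p_\beta\in r_\beta$ and $p_\gamma\in r_\gamma$, and these intersections are transverse. We take both curves to be graphs of compactly supported functions over the line $\ell_0=\{\zeta_1+\zeta_2=0\}$. By adding distant bumps that miss $T$, we arrange that both functions have integral zero.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.75]
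\filldraw[fill=gray!25] (0,0) circle (.7);
\node at (0,0) {$D$};
\draw[very thick] (45:.7)--(45:3.2) node[above right] {$r_\alpha$};
\draw[very thick] (180:.7)--(180:3.4) node[left] {$r_\beta$};
\draw[very thick] (270:.7)--(270:3.2) node[below] {$r_\gamma$};
\draw (-3,3)--(-2.2,2.2);
\draw (2.2,-2.2)--(3,-3) node[right] {$\ell_0$};
\draw[dashed] (-2.2,2.2) to[out=-45,in=135] (1.1,1.1) to[out=-45,in=135] (2.2,-2.2);
\draw (-2.2,2.2) to[out=-45,in=90] (-1.8,0) to[out=-90,in=180] (0,-1.8) to[out=0,in=135] (2.2,-2.2);
\fill (1.1,1.1) circle (2.5pt) node[right=3pt] {$p_\alpha$};
\fill (-1.8,0) circle (2.5pt) node[above left] {$p_\beta$};
\fill (0,-1.8) circle (2.5pt) node[below right] {$p_\gamma$};
\node at (-.85,-.85) {$\Omega$};
\node at (-.2,2.25) {$\ell_+$};
\node at (-1.7,-1.65) {$\ell_-$};
\end{tikzpicture}
\caption{The set $T$, the curves $\ell_\pm$ (without their distant bumps), and the bounded component $\Omega$ of $\cc\setminus(T\cup\ell_-)$.}
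\label{fig:plane}
\end{figure}

The admissible Lagrangians $V$ and $\ell_\pm\times K$ meet transversely, in the finite sets $\{p_\delta\}\times(L_\delta\cap K)$. We study the pairs $(V,\ell_\pm\times K)$ using a path $\hat J$ of compatible almost complex structures on $\cc\times M$ such that
\begin{equation}\label{eq:J}
\hat J=i\oplus J\quad\text{outside }D\times\W .
\end{equation}

\subsubsection{Projection to the plane}

Let $S$ be the closed disc obtained by adding the two points $s=\pm\infty$ to $\rr\times[0,1]$.

\begin{lemma}\label{lem:wind}
Let $X\subset\cc$ be the union of a closed disc $\Delta$ and finitely many properly embedded lines and rays. Let $f\colon(S,\partial S)\to(\cc,X)$ be continuous, and holomorphic at the interior points where $f\notin\Delta$.
\begin{itemize}
\item[$(i)$] The loop $f|_{\partial S}$ has nonnegative winding number around every $\zeta\notin X$.
\item[$(ii)$] If this loop is null-homotopic in $X$, then $f$ is constant or $f(S)\subset\Delta$.
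\end{itemize}
\end{lemma}

\begin{proof}
For $\zeta\notin X$, the fiber $f^{-1}(\zeta)$ is compact and misses $\partial S$. Its non-isolated points form a closed subset of $S$, which is also open by the identity theorem, and hence empty. So the fiber is finite, and the winding number counts its points with positive multiplicities. This proves $(i)$.

In case $(ii)$ all the winding numbers vanish, so $f(S)\subset X$. Since $X\setminus\Delta$ has no interior, the open mapping theorem makes $f$ locally constant on $f^{-1}(\cc\setminus\Delta)$. The fiber over any point outside $\Delta$ is then open and closed in $S$.
\end{proof}

\begin{lemma}\label{lem:strips}
A $\hat J$-holomorphic strip $u$ for $(V,\ell_\pm\times K)$ is of one of two types:
\begin{itemize}
\item[$(i)$] it lies in a fiber $\{p_\delta\}\times M$, where it is a $J$-holomorphic strip for $(L_\delta,K)$;
\item[$(ii)$] it goes from a point over $p_\beta$ to a point over $p_\gamma$, and it meets $D\times\W$.
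\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:J}, Lemma~\ref{lem:wind} applies to $f=\pi\circ u$, with $\Delta=\overline D$ and $X=T\cup\ell_\pm$. The loop $f|_{\partial S}$ follows a path in $T$ from $\pi(x_-)$ to $\pi(x_+)$, and returns along $\ell_\pm$. Both $T$ and $\ell_\pm$ are contractible, so its homotopy class in $X$ depends only on these two points.

If both points equal $p_\delta$, the loop is null-homotopic. As $p_\delta\notin\overline D$, the map $f$ is constant and $u$ is of type $(i)$. If $\pi(x_+)=p_\gamma$ and $\pi(x_-)=p_\beta$, the loop winds once clockwise around the region $\Omega$ of figure~\ref{fig:plane}, which is impossible. In the remaining case $\pi(x_+)=p_\beta$ and $\pi(x_-)=p_\gamma$. The path $u(\cdot,0)$ then joins two different ends of $V$, so it meets $V\cap\pi^{-1}(D)\subset D\times\W$.
\end{proof}

\subsubsection{Floer homology in $\cc\times M$}

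Set $\hat R=\cc\times R$.

\begin{lemma}\label{lem:floer}
For generic $\hat J$ satisfying \eqref{eq:J}, counting index one strips that avoid $\hat R$ defines complexes $CF(V,\ell_+\times K)$ and $CF(V,\ell_-\times K)$. They have isomorphic homology.
\end{lemma}

\begin{proof}
We follow the construction recalled in section~\ref{sec:MW}. The new features are the restriction \eqref{eq:J} and the noncompactness of $\cc$.

\emph{Regularity.} At a strip of type $(i)$, the linearized operator is the direct sum of the one in $M$ and of the Cauchy--Riemann operator on $\cc$-valued functions, with two constant transverse lines as boundary conditions. The latter is invertible. Such a strip therefore has the same index as in $M$, and inherits both regularity conditions from $J$. A strip of type $(ii)$ meets the open set $D\times\W$, in which $\hat J$ varies freely. This is all that the usual transversality arguments need, both for the linearized operator \cite{FHS} and for tangencies with $\hat R$ (\cite[Proposition 6.9]{CM}, \cite[Lemma 2.3]{MW}). So a generic $\hat J$ is regular.

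\emph{The isotopy.} The functions whose graphs are $\ell_\pm$ have the same integral, so linear interpolation between them is induced by a compactly supported Hamiltonian on $\cc$. Multiply it by a function on $M$ that is supported in $\W$ and equal to $1$ near $K$. The resulting flow carries $\ell_+\times K$ to $\ell_-\times K$. Let $\Delta$ be a closed disc centered at $0$ whose interior contains $\overline D$, the points $p_\delta$ and the support of the Hamiltonian on $\cc$. We use this isotopy to define continuation maps in both directions, and homotopies from their composites to the identity. For these we take generic perturbations supported in $\Delta\times\W$.

\emph{Confinement.} Let $u$ be a strip, or a solution of one of these continuation equations. Then $\pi\circ u$ is holomorphic outside $\Delta$, has its limits in $\Delta$, and maps $\partial S$ to the star-shaped set $\Delta\cup T\cup\ell_0$. By Lemma~\ref{lem:wind}$(ii)$, $u$ stays in the compact set $\Delta\times M$.

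\emph{Bubbling.} From here on the argument is that of \cite[Proposition 2.10]{MW}. We must compactify spaces of solutions that avoid $\hat R$. Their index is at most $2$ for strips, at most $1$ for continuation maps and at most $0$ for homotopies. The Lagrangians are simply connected, so two such solutions with the same limits differ by a sphere in $\cc\times\N$. By $(a)$, the index therefore bounds the energy, and is determined modulo $8$ by the limits.

Consider a Gromov limit. The form $\omega_\cc\oplus\tilde\omega$ is nonnegative on complex lines, and positive on them away from $\hat R$. Its integral over a disc or sphere bubble is a positive constant times the index of the bubble, which is even. So a bubble either has index at least $2$, or is a sphere of index zero in some $\{\zeta\}\times R$. By regularity, the first kind could only arise from strips of index $2$, with constant principal component. But then $x_+=x_-$, and the index would be divisible by $8$.

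All bubbles are thus of the second kind, and are attached at points where the principal components meet $\hat R$. These intersections are transverse and count $+1$ each. Each of them carries a bubble, for otherwise it would persist in the approximating solutions. By $(c)$, every bubble counts at most $-2$. The total intersection number with $\hat R$ is zero, so there are no such points and no bubbles.

The moduli spaces are therefore compact up to breaking. The usual identities follow: $\partial^2=0$, and the continuation maps are mutually inverse homotopy equivalences.
\end{proof}

\subsubsection{Proof of the triangle}

\begin{proof}[Proof of Theorem~\ref{th:cob}]
By Lemma~\ref{lem:strips}, the generators over $p_\delta$ and the strips between them are exactly those of $CF(L_\delta,K)$. The signs \cite[Chapter 8]{FOOO} also agree. Indeed, the spin structures of $V$ and $\ell_\pm\times K$ restrict to the unique ones on $L_\delta$ and $K$, and the linearized operators differ by a fixed invertible summand. It suffices to orient each generator $(p_\delta,x)$ by adding one fixed orientation datum at $p_\delta\in\cc$ to that of $x$. Hence
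\[
CF(V,\ell_+\times K)\cong CF(L_\alpha,K).
\]
For $\ell_-$, the only other strips go from generators over $p_\beta$ to generators over $p_\gamma$. The latter thus span a subcomplex, and we have a short exact sequence of complexes
\begin{equation}\label{eq:ses}
0\to CF(L_\gamma,K)\to CF(V,\ell_-\times K)\to CF(L_\beta,K)\to0 .
\end{equation}
By Lemma~\ref{lem:floer}, the middle term has homology $HF(L_\alpha,K)$. The long exact sequence of \eqref{eq:ses} is the one claimed.
\end{proof}

\subsection{The quaternionic pair of pants}\label{sec:pants}

Inside $\{B_2=\dots=B_g=1\}\subset\N$, consider the three submanifolds
\begin{equation}\label{eq:three}
L_\alpha=\{A_1B_1=-1\},\qquad L_\beta=\{B_1=1\},\qquad L_\gamma=\{A_1=1\}.
\end{equation}
By \eqref{eq:lag} they are Lagrangians of handlebodies, hence admissible.

\begin{prop}\label{prop:pants}
There is an admissible Lagrangian $V\subset\cc\times M$ satisfying \eqref{eq:ends} for the Lagrangians \eqref{eq:three}.
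\end{prop}

We need the symplectic form only along commuting holonomies.

\begin{lemma}\label{lem:form}
The map $S^2\times\rr^2\times\su^{g-1}\to\W$ given by
\[
(\xi,\varphi,\psi,Z_2,\dots,Z_g)\mapsto(e^{\varphi\xi},e^{\psi\xi},e^{Z_2},1,\dots,e^{Z_g},1)
\]
pulls $\omega$ back to $2\,d\varphi\wedge d\psi$.
\end{lemma}

\begin{proof}
Choose closed real 1-forms $a_i^*,b_i^*$ representing the basis dual to $a_i,b_i$, with compact support in the interior of the $i$-th punctured torus. Then $\int a_1^*\wedge b_1^*=1$. The connection
\[
\varphi\xi\,a_1^*+\psi\xi\,b_1^*+\sum_{i\geq2}Z_i\,a_i^*
\]
is flat and vanishes near $\partial\Sigma'$. It has the required holonomies, up to an overall sign in the exponents which does not affect the result. Among the forms appearing in it, only $a_1^*$ and $b_1^*$ have a nonzero wedge product. So by \eqref{eq:form} the pull-back of $\omega$ is $\langle d(\varphi\xi)\wedge d(\psi\xi)\rangle$. This equals $2\,d\varphi\wedge d\psi$, because $\langle\xi,\xi\rangle=2$, $\langle\xi,d\xi\rangle=0$ and $\langle d\xi\wedge d\xi\rangle=0$.
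\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pants}]
Let $V_0\subset\cc\times SU(2)^{2g}$ be the set of points
\[
\Big(\log|z|+i\log|w|\,;\ \frac{z}{|z|},\frac{\bar w}{|w|},\ A_2,1,\ \dots,\ A_g,1\Big),
\]
where $z,w$ are nonzero quaternions with $z+w=1$, and $A_2,\dots,A_g$ are arbitrary. By polar decomposition, $V_0$ is a properly embedded copy of $(\hh\setminus\{0,1\})\times SU(2)^{g-1}$. It is therefore simply connected and parallelizable, of dimension $3g+1=\frac12\dim(\cc\times M)$. Since $z$ and $\bar w=1-\bar z$ commute, $V_0$ lies in $\cc\times\W$.

\emph{$V_0$ is Lagrangian.} For $\lambda$ in the upper half-plane, write
\[
\log\lambda=\zeta_1+i\varphi,\qquad\log(1-\lambda)=\zeta_2-i\psi .
\]
For $\xi\in S^2$, the quaternions $z=e^{\zeta_1+\varphi\xi}$ and $w=e^{\zeta_2-\psi\xi}$ have sum $1$. Every non-real $z$ arises in this way, and $(A_1,B_1)=(e^{\varphi\xi},e^{\psi\xi})$. Putting $A_i=e^{Z_i}$ for $i\geq2$, we get a map to $V_0$ which is a local diffeomorphism over a dense open subset. By Lemma~\ref{lem:form}, it pulls $\omega_\cc\oplus\omega$ back to
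\[
2\,(d\zeta_1\wedge d\zeta_2+d\varphi\wedge d\psi)=2\,\mathrm{Re}\big(d\log\lambda\wedge d\log(1-\lambda)\big).
\]
This vanishes, being the real part of a holomorphic 2-form in one variable.

\emph{The ends.} Outside a compact set, $V_0$ consists of three pieces, on which $1/z$, $z$ or $w$ is small. Write the small quaternion as $e^{-s}P$, with $P\in SU(2)$ and $s\to+\infty$. Up to errors that are $O(e^{-s})$ together with their derivatives in $(s,P)$, we have
\[
\begin{array}{ll}
1/z=e^{-s}P:\quad&(\zeta,A_1,B_1)=\big((1+i)s,\ \bar P,\ -P\big),\\[2pt]
z=e^{-s}P:&(\zeta,A_1,B_1)=(-s,\ P,\ 1),\\[2pt]
w=e^{-s}P:&(\zeta,A_1,B_1)=(-is,\ 1,\ \bar P).
\end{array}
\]
The right-hand sides parametrize $r_\alpha\times L_\alpha$, $r_\beta\times L_\beta$ and $r_\gamma\times L_\gamma$.

\emph{Straightening the ends.} Identify $\cc$ linearly with the cotangent bundle of the line containing $r_\delta$, and choose a Weinstein neighborhood of $L_\delta$ in $\W$. In the product chart, the corresponding end of $V_0$ is the graph of a closed 1-form of size $O(e^{-s})$ on some $[s_0,\infty)\times L_\delta$. Since $L_\delta$ is simply connected, this form is $dF$, and we can choose $F=O(e^{-s})$.

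Let $\chi$ be a smooth function equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Replace $dF$ by $d(\chi(s-s_1)F)$. For $s_1$ large, the new graph stays in the chart. The modified part projects to a thin neighborhood of a distant part of $r_\delta$, so it misses the rest of $V_0$. Doing this at the three ends gives an embedded Lagrangian $V\subset\cc\times\W$, diffeomorphic to $V_0$, which satisfies \eqref{eq:ends} for $D$ large.
\end{proof}

\subsection{Proof of the surgery exact sequence}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Choose a decomposition $Y=N\cup_\Sigma H$, where $H$ is a handlebody of genus $g$, and $N$ is a collar of $\partial Y$ with $g-1$ one-handles attached in a small disc missing $\alpha$, $\beta$ and $\gamma$. Let $H_\delta$ be the union of $N$ with the filling torus of $Y_\delta$. Then $Y_\delta=H_\delta\cup_\Sigma H$ is a Heegaard splitting. Since $Y$ is obtained from $H$ by attaching two-handles, $c$ is represented by a knot $C\subset H$. Put $K=L(H,C)$.

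Suppose first that the intersection numbers in Definition~\ref{def:triad} refer to the orientation that $\partial Y$ shares with $\Sigma$. Take the first punctured torus of $\Sigma'$ to be $\partial Y$ minus the small disc. As $\gamma\cdot\beta=1$, we may take $a_1$ and $b_1$ freely homotopic to $\gamma$ and $\beta$. Take $b_2,\dots,b_g$ freely homotopic to the belt circles of the one-handles.

The class $\alpha+\beta+\gamma$ pairs to zero with $\beta$ and $\gamma$, so it vanishes. A nonseparating simple closed curve in a punctured torus is determined up to isotopy by its homology class. Hence $\alpha$ is freely homotopic to $(a_1b_1)^{-1}$.

The handlebody $H_\delta$ is cut into a ball by discs bounded by $\delta,b_2,\dots,b_g$. The core $C_\alpha$ of the filling torus of $Y_\alpha$ meets the first disc of $H_\alpha$ once and misses the others. By \eqref{eq:lag},
\[
L(H_\alpha,C_\alpha)=L_\alpha,\qquad L(H_\beta,\emptyset)=L_\beta,\qquad L(H_\gamma,\emptyset)=L_\gamma
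\]
are the Lagrangians \eqref{eq:three}. Their Floer homology groups with $K$ are, by definition, $HSI(Y_\alpha,c_\alpha+k_\alpha)$, $HSI(Y_\beta,c_\beta)$ and $HSI(Y_\gamma,c_\gamma)$. Proposition~\ref{prop:pants} and Theorem~\ref{th:cob} now give the exact sequence.

If Definition~\ref{def:triad} is read with the opposite orientation of $\partial Y$, the same argument gives \eqref{eq:ses} with the fillings $Y_\beta$ and $Y_\gamma$ exchanged. The complexes are free and finitely generated, so applying $\mathrm{Hom}(-,\zz)$ yields a long exact sequence of cohomology groups in the stated order. By the universal coefficient theorem, the total cohomology of such a complex is isomorphic, as an abelian group, to its total homology. The theorem therefore holds under either convention.
\end{proof}

\begin{remark}
The sequence \eqref{eq:ses} and the continuation maps respect the relative $\zz_8$-gradings. So, under the first convention, the three maps of Theorem~\ref{th:main} are homogeneous, and their degrees add up to the degree of the Floer differential.
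\end{remark}

\end{document}
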